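\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\folF}{\mathscr{F}}
\newcommand{\arcs}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oi}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\hi}[2]{[#1,#2\mathclose{[}}

\title{Flowability along arbitrary one-dimensional foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the homeomorphisms that embed in a flow along a prescribed oriented one-dimensional foliation. For every foliation of the plane, a single explicit matching condition is necessary and sufficient. For foliations of arbitrary manifolds the criterion involves a transfinite closure, and we show that this cannot be avoided, even on the annulus.
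\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S: introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper determines when a homeomorphism that moves points forward along the leaves of an oriented one-dimensional foliation is the time one map of a flow along those leaves.

Let $X$ be a locally compact separable metrizable space. By a \emph{foliation} of $X$ we mean the collection $\folF$ of oriented orbits, called \emph{leaves}, of a flow $(\phi^t)$ on $X$ without stationary points. By a theorem of Whitney \cite{Wh1933}, every nonsingular oriented one-dimensional foliation of a manifold is of this form. The leaves may be periodic or recurrent, and $(\phi^t)$ serves only to give them coordinates. An \emph{$\folF$-homeomorphism} is a homeomorphism $f$ of $X$ of the form
\[
f(x)=\phi^{\tau(x)}(x),
\]
where $\tau$ is a positive continuous function, called a \emph{shift function} of $f$. An \emph{$\folF$-flow} is a flow of the form $\Phi^t(x)=\phi^{\sigma(x,t)}(x)$, where $\sigma$ is continuous and each map $\sigma(x,\cdot)$ is an increasing homeomorphism of $\R$ that fixes $0$. We say that $f$ is \emph{$\folF$-flowable} if $f=\Phi^1$ for some $\folF$-flow. In the plane these definitions agree with those of \cite{LORS}.

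Two distinct leaves of a plane foliation form a \emph{nonseparated pair} if they do not have disjoint neighbourhoods that are unions of leaves. A leaf in such a pair is a \emph{nonseparated leaf}. The Reeb foliation has just one such pair. For that foliation, Le Roux, O'Farrell, Roginskaya, and Short \cite{LORS} proved that $f$ is $\folF$-flowable if and only if it has their \emph{four point} and \emph{eight point matching properties}, and that the flow is then unique on the two nonseparated leaves. They remark that their methods extend to certain foliations with finitely many nonseparated leaves, and they leave open the case in which nonseparated leaves accumulate on a nonseparated leaf. In higher dimensions, the closest result we know is due to Bonatti and Zhang \cite{BoZh2020}. They use limits of iterates to construct an invariant continuous length along the centre leaves of a transitive partially hyperbolic diffeomorphism with one-dimensional topologically neutral centre. Their maps need not preserve each leaf, but transitivity is essential. Maksymenko \cite{Mak2009} treats the case in which $f$ is the identity and the data are smooth. As in \cite{LORS}, the foliation is for us part of the data; see \cite{An1965,BeLe2003,Jo1972,Mat2012} for flows whose orbits are not prescribed.

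Our conditions concern the action of $f$ on arcs. An \emph{arc} is a path $s\mapsto\phi^s(x)$, $0\leq s\leq t$. We identify it with the pair $(x,t)$, so that the space of arcs is $\arcs=X\times\hi{0}{\infty}$. The arc is \emph{degenerate} if $t=0$. The image of an arc under $f$ is, after reparametrization, an arc, and in this way $f$ acts on $\arcs$ as a homeomorphism. In the plane each leaf is an ordered line, and we write $[x,y]$ for the arc from $x$ to $y$.

We begin with the plane. Two arcs $I$ and $K$ are \emph{matched}, written $I\sim_f K$, if there are arcs $I_k$ and integers $n_k$ such that
\[
I_k\to I,\qquad f^{n_k}(I_k)\to K,\qquad |n_k|\to\infty.
\]
This is in essence the relation introduced in \cite{LORS}. A triple of points $x\leq y\leq z$ on one leaf is
\begin{itemize}
\item \emph{balanced} if there is an arc that is matched with both $[x,y]$ and $[y,z]$, and
\item \emph{equally spaced} if it is a limit of balanced triples.
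\end{itemize}
We say that $f$ has the \emph{doubling property} if $z=z'$ whenever $(x,y,z)$ and $(x,y,z')$ are both equally spaced. The time one map of an $\folF$-flow has this property. Indeed, the time that the flow takes to traverse an arc is a continuous $f$-invariant function on $\arcs$. It therefore has the same value on matched arcs, and on the two halves of an equally spaced triple.

\begin{theorem}\label{T: plane}
Let $\folF$ be any foliation of the plane, and let $f$ be an $\folF$-homeomorphism. Then $f$ is $\folF$-flowable if and only if it has the doubling property. In that case, the $\folF$-flows with time one map $f$ all agree on a leaf $L$ if and only if $L$ lies in the closure of the union of the nonseparated leaves.
\end{theorem}

This settles the case left open in \cite{LORS}. Even for the Reeb foliation it replaces two conditions by one, in which only adjacent arcs are compared.

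Now let $X$ and $\folF$ be arbitrary. Let $\equiv_f$ be the smallest equivalence relation on $\arcs$ that is closed in $\arcs\times\arcs$ and satisfies $I\equiv_f f(I)$ for each arc $I$. We say that $f$ has the \emph{three point matching property} if any two $\equiv_f$-equivalent arcs with the same initial point are equal. Traversal times show, as before, that this property is necessary for flowability.

\begin{theorem}\label{T: general}
Let $\folF$ be a foliation of a locally compact separable metrizable space $X$, and let $f$ be an $\folF$-homeomorphism with shift function $\tau$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is $\folF$-flowable;
\item[(ii)] $f$ has the three point matching property;
\item[(iii)] $f$ commutes with each term of a sequence of $\folF$-homeomorphisms whose shift functions converge pointwise to $0$.
\end{enumerate}
When they hold, the flow can be chosen with $\sigma(\cdot,1)=\tau$. All such flows agree on a leaf $L$ if and only if every continuous $f$-invariant function $X\to\R$ is constant on $L$.
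\end{theorem}

The maps in (iii) need not commute with one another; for instance, they may be unrelated roots of $f$. Corollary~\ref{C: singular} extends the criterion to flows with stationary points.

The relation $\equiv_f$ can be built in stages. Let $R_0$ be the closure of the set of pairs $(I,f^n(I))$, for $I\in\arcs$ and $n\in\Z$. For an ordinal $\xi>0$, let $R_\xi$ be the closure of the equivalence relation generated by the sets $R_\eta$, $\eta<\xi$. These closed sets increase, so they stabilize at a countable stage, where they equal $\equiv_f$. We say that $f$ has the three point matching property \emph{to order $\xi$} if any two $R_\xi$-related arcs with the same initial point are equal. The last theorem says how many stages are needed.

\begin{theorem}\label{T: order}
\leavevmode
\begin{enumerate}
\item[(i)] For foliations of the plane, the three point matching property to order $2$ implies $\folF$-flowability, and the property to order $1$ does not.
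\item[(ii)] For each countable ordinal $\xi$ there is a smooth foliation $\folF$ of the open annulus, and a smooth $\folF$-homeomorphism that has the three point matching property to order $\xi$ but is not $\folF$-flowable.
\end{enumerate}
\end{theorem}

The example for (i) also shows that it is not enough to impose the four and eight point matching properties on each nonseparated pair.

We use several known ideas. Monotone size functions on arcs come from \cite{Wh1933}, and the link between transfinite closures and invariant functions goes back to Auslander \cite{Au1964}. The uniqueness argument for stationary measures is that of Deroin, Kleptsyn, and Navas \cite{DKN2007}; see also \cite{GeSt2017}. In the language of web geometry, the eight point matching property is a Reidemeister condition, and the doubling property on one nonseparated pair is a condition of Bol type. For plane webs it is classical that such closure conditions are equivalent \cite{BlBo1938}.

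Sections~\ref{S: circle}--\ref{S: generalProof} contain the proof of Theorem~\ref{T: general}, from which we deduce Theorem~\ref{T: plane} in Sections~\ref{S: matching} and~\ref{S: planeProof}. Theorem~\ref{T: order} is proved in Section~\ref{S: examples}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stationary measures on the real line}\label{S: circle}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To construct a flow we need a measure on each leaf, varying continuously from leaf to leaf. We obtain the continuity by characterizing the measure uniquely.

A \emph{sweep} is a continuous map $(r,s)\mapsto h_r(s)$ from $[0,1]\times\R$ to $\R$, strictly increasing in each variable, such that $h_0$ is the identity and $F=h_1$ is a homeomorphism that commutes with every $h_r$. Since $s\leq h_r(s)\leq F(s)$, each $h_r$ is a homeomorphism. A Borel measure $m$ on $\R$ is \emph{stationary} for the sweep if it is $F$-invariant, gives mass $1$ to the intervals $\hi{s}{F(s)}$, and satisfies
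\[
m=\int_0^1 (h_r)_*m\,dr.
\]

\begin{proposition}\label{P: stationary}
Each sweep has a unique stationary measure $m$. It has no atoms and has full support. If a sequence of sweeps with stationary measures $m_k$ converges locally uniformly to this sweep, and $0\leq t_k\to t$, then $m_k([0,t_k])\to m([0,t])$.
\end{proposition}

\begin{proof}
The homeomorphism $n+u\mapsto F^n(uF(0))$, for $n\in\Z$ and $0\leq u\leq 1$, conjugates the unit translation to $F$. Both it and its inverse depend continuously on $F$. We may therefore assume that $F(s)=s+1$ for all the sweeps considered, and work with probability measures on the circle $\R/\Z$.

For a continuous function $u$ on the circle, let $Pu=\int_0^1u\circ h_r\,dr$. The stationary measures are the probability measures fixed by the adjoint of $P$, so at least one exists, by the Markov--Kakutani theorem. Such a measure is an average, over $s$, of the images of Lebesgue measure under the paths $r\mapsto h_r(s)$. Each of these paths goes once round the circle, strictly monotonically. Hence a stationary measure has no atoms and has full support.

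The same reasoning applies to the maps $h_r^{-1}$. It gives a probability measure $\nu$, without atoms and with full support, such that $\nu(A)=\int_0^1\nu(h_r(A))\,dr$ for each Borel set $A$. In a coordinate in which $\nu$ is Lebesgue measure, we have
\[
\int_0^1\bigl(h_r(t)-h_r(s)\bigr)\,dr=t-s\qquad\text{for } s\leq t.
\]
In this coordinate, then, $P$ does not increase Lipschitz constants. If $u$ is Lipschitz, then a subsequence of the averages $\frac1n(u+Pu+\dots+P^{n-1}u)$ converges uniformly to a function $v$ with $Pv=v$. If $v$ attains its maximum at $s$, then it does so at every point $h_r(s)$, so $v$ is constant. The integral of $u$ against any stationary measure is equal to this constant. Since Lipschitz functions are dense, the stationary measure is unique.

Finally, every weak limit point of $(m_k)$ is stationary for the limit sweep. Thus $m_k\to m$ weakly, and the last assertion follows because $m$ has no atoms.
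\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equivalence relation $\equiv_f$}\label{S: congruence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first express the action of $f$ on arcs in coordinates. For $x$ in $X$, define the \emph{lift} of $f$ at $x$ by
\[
F_x(s)=s+\tau(\phi^s(x)).
\]
If the leaf of $x$ is not periodic, then $F_x$ is a continuous bijection of $\R$, because $f$ permutes the points of the leaf. If the leaf is periodic, then $F_x$ is a lift of a circle homeomorphism. In either case $F_x$ is a homeomorphism with $F_x(s)>s$, so it is increasing. For $s\leq t$ we write $[s,t]_x$ for the arc $(\phi^s(x),t-s)$. Its \emph{subarcs} are the arcs $[s',t']_x$ with $s\leq s'\leq t'\leq t$, and such a subarc is \emph{proper} if $t'-s'<t-s$. We have
\[
f([s,t]_x)=[F_x(s),F_x(t)]_x.
\]
We call $[s,t]_x$ \emph{short} if $t\leq F_x(s)$, and \emph{full} if $t=F_x(s)$.

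For the rest of this section $f$ has the three point matching property. Our aim is the following invariant measure of size.

\begin{proposition}\label{P: Whitney}
There is a continuous $f$-invariant function $W$ on the space of short arcs that equals $0$ on degenerate arcs, equals $1$ on full arcs, and satisfies $W(J)<W(I)$ whenever $J$ is a proper subarc of $I$.
\end{proposition}

We need a standard separation lemma.

\begin{lemma}\label{L: separation}
Let $A$ and $B$ be compact subsets of $\arcs$ such that no element of $A$ is $\equiv_f$-equivalent to an element of $B$. Then there is a continuous $f$-invariant function $u:\arcs\to[0,1]$ that equals $0$ on $A$ and $1$ on $B$.
\end{lemma}

\begin{proof}
Exhaust $\arcs$ by compact sets $Z_0=A\cup B,Z_1,Z_2,\ldots$, each contained in the interior of the next. Since $\equiv_f$ is closed, the quotient $Y_n$ of $Z_n$ by $\equiv_f$ is a compact Hausdorff space, and the natural injection $Y_n\to Y_{n+1}$ is a closed embedding. The function on $Y_0$ that equals $0$ on the image of $A$ and $1$ on the image of $B$ is continuous. Extend it to $Y_1,Y_2,\ldots$ in turn by Tietze's theorem. The resulting function on $\arcs$ is constant on equivalence classes and continuous on each $Z_n$, hence continuous.
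\end{proof}

\begin{lemma}\label{L: one sided}
There is a continuous $f$-invariant function $w$ on $\arcs$ that equals $0$ on degenerate arcs and $1$ on full arcs, and such that $w(x,t)$ is strictly increasing in $t$.
\end{lemma}

\begin{proof}
Given a continuous $f$-invariant function $u:\arcs\to[0,1]$, let
\[
\widehat u(x,t)=\max_{0\leq r\leq t}u(x,r)-u(x,0).
\]
This function is continuous, $f$-invariant, and nondecreasing in $t$. Suppose that $0\leq s<t$. By the three point matching property, Lemma~\ref{L: separation} applies to $A=\{x\}\times[0,s]$ and $B=\{(x,t)\}$, and it gives a function $u$ with $\widehat u(x,s)<\widehat u(x,t)$. This inequality is an open condition on $(x,s,t)$. By the Lindel\"of property, countably many functions $u_1,u_2,\ldots$ suffice for all such triples. Hence $w_0=\sum_n2^{-n}\widehat u_n$ is strictly increasing in $t$. Since $f$ maps full arcs to full arcs, we can take $w(x,t)=w_0(x,t)/w_0(x,\tau(x))$.
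\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: Whitney}]
If $I=[s,t]_x$ is short, then so is $I^c=[t,F_x(s)]_x$. The map $I\mapsto I^c$ is continuous and commutes with $f$. Thus $w^*(I)=1-w(I^c)$ is a continuous $f$-invariant function on short arcs. Like $w$, it takes values in $[0,1]$ on short arcs, and it equals $0$ on degenerate arcs and $1$ on full arcs. It increases strictly when $s$ decreases, whereas $w$ increases strictly when $t$ increases. Define
\[
W(I)=\tfrac12\max_Jw(J)+\tfrac12\max_Jw^*(J),
\]
where $J$ ranges over the subarcs of $I$, all of which are short. Then $W$ is continuous and $f$-invariant, and has the required values on degenerate and full arcs. Neither maximum decreases when $I$ is enlarged. The first increases strictly if $t$ increases, because a maximizing subarc can then be extended forwards. In the same way, the second increases strictly if $s$ decreases.
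\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T: general}}\label{S: generalProof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{clock} for $(f,\tau)$ is a continuous function $\ell$ on $\arcs$ that is positive on nondegenerate arcs, equals $1$ on full arcs, and is \emph{additive}:
\[
\ell([r,t]_x)=\ell([r,s]_x)+\ell([s,t]_x)\qquad\text{for } r\leq s\leq t.
\]

\begin{lemma}\label{L: clock}
Every clock is $f$-invariant. The equation $\ell(x,\sigma(x,t))=t$, for $t\geq0$, defines a bijection between the clocks for $(f,\tau)$ and the $\folF$-flows with $\sigma(\cdot,1)=\tau$.
\end{lemma}

\begin{proof}
Given a clock, let $\lambda_x(t)$ be $\ell([0,t]_x)$ if $t\geq0$, and $-\ell([t,0]_x)$ if $t\leq0$. Then
\begin{equation}\label{E: lambda}
\lambda_x(s+t)=\lambda_x(s)+\lambda_{\phi^s(x)}(t),\qquad \lambda_x(F_x(t))=\lambda_x(t)+1.
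\end{equation}
The second equation shows that $\ell$ is $f$-invariant and that $\lambda_x$ is onto. So $\lambda_x$ is an increasing homeomorphism of $\R$, which depends continuously on $x$. For $\sigma(x,\cdot)=\lambda_x^{-1}$, the first equation becomes
\begin{equation}\label{E: sigma}
\sigma(x,s+t)=\sigma(x,s)+\sigma(\Phi^s(x),t).
\end{equation}
Hence $(\Phi^t)$ is a flow, and $\sigma(x,1)=\tau(x)$.

Conversely, every $\folF$-flow satisfies \eqref{E: sigma}, because the difference of the two sides is continuous in $t$, vanishes at $t=0$, and lies in the discrete group $\{r:\phi^r(x)=x\}$. If $\sigma(\cdot,1)=\tau$, then the inverses $\lambda_x$ of the maps $\sigma(x,\cdot)$ satisfy \eqref{E: lambda}, and so define a clock.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: general}]
The maps $\Phi^{1/k}$ show that (i) implies (iii).

Assume (iii). Denote the commuting maps by $g_k$, and their lifts at $x$ by $G_{k,x}$. Each $G_{k,x}$ commutes with $F_x$. This is clear if the leaf of $x$ is not periodic. If it is periodic, then $F_x$ and $G_{k,x}F_xG_{k,x}^{-1}$ are lifts of the same circle homeomorphism with the same translation number, so they are equal.

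Let $\mathscr{P}$ be the smallest set of functions on $\arcs$ that contains $(x,t)\mapsto0$ and $(x,t)\mapsto t$, and that contains, along with any function $p$, all the functions
\[
p^{[k]}(x,t)=G_{k,x}(p(x,t)).
\]
These functions are continuous. For each arc $I$ we have $p^{[k]}(I)>p(I)$, and $p^{[k]}(I)\to p(I)$ as $k\to\infty$. Let $E$ be the equivalence relation consisting of the pairs $(I,J)$ such that, for all $p$ and $q$ in $\mathscr{P}$,
\[
p(I)<q(I)\quad\Longleftrightarrow\quad p(J)<q(J).
\]
If $I$ starts at $x$, then $p(f(I))=F_x(p(I))-F_x(0)$ for each $p$ in $\mathscr{P}$, because the lifts commute. Hence $(I,f(I))\in E$.

To see that $E$ is closed, let $(I_n,J_n)$ in $E$ converge to $(I,J)$, and suppose that $p(I)<q(I)$. Choose $k$ with $p^{[k]}(I)<q(I)$. This inequality holds at $I_n$ for large $n$, and therefore at $J_n$. Thus $p(J)<p^{[k]}(J)\leq q(J)$. By symmetry, $(I,J)\in E$. It follows that $E$ contains $\equiv_f$.

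Now let $0\leq t<t'$, and choose $k$ with $G_{k,x}(t)<t'$. The least positive integer $m$ with $G_{k,x}^m(0)>t$ satisfies $t<G_{k,x}^m(0)<t'$. So the arcs $(x,t)$ and $(x,t')$ are not $E$-related, and (ii) holds.

Next assume (ii), and let $W$ be as in Proposition~\ref{P: Whitney}. For $0\leq r\leq1$, let $h_{x,r}(s)$ be the unique number $t$ in $[s,F_x(s)]$ with $W([s,t]_x)=r$. By uniqueness and local boundedness it is continuous in $(x,r,s)$, and clearly it is strictly increasing in $r$. It is strictly increasing in $s$, since otherwise $W$ would equal $r$ on both an arc and a proper subarc. Also $h_{x,0}$ is the identity, $h_{x,1}=F_x$, and $h_{x,r}$ commutes with $F_x$ because $W$ is $f$-invariant. So we have a sweep that depends continuously on $x$. Let $m_x$ be its stationary measure, and define
\[
\ell(x,t)=m_x([0,t]).
\]
By Proposition~\ref{P: stationary}, $\ell$ is continuous, is positive on nondegenerate arcs, and equals $1$ on full arcs. For each real number $a$ we have $h_{\phi^a(x),r}(s)=h_{x,r}(a+s)-a$. By uniqueness of the stationary measure, translation by $a$ takes $m_{\phi^a(x)}$ to $m_x$, so $\ell([a,b]_x)=m_x([a,b])$. Since $m_x$ has no atoms, $\ell$ is additive. Thus $\ell$ is a clock, and Lemma~\ref{L: clock} gives (i), with $\sigma(\cdot,1)=\tau$.

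It remains to consider uniqueness. Let $\ell$, $\sigma$, and $(\Phi^t)$ correspond as in Lemma~\ref{L: clock}, and let $\ell'$ be another clock. For each $t\geq0$, the function $x\mapsto\ell'(x,\sigma(x,t))$ is continuous and $f$-invariant. Suppose that each of these functions has a constant value $c(t)$ on $L$. Then $c$ is continuous and additive, with $c(1)=1$. So $c(t)=t$, and the two flows agree on $L$. Conversely, suppose that $u$ is a continuous $f$-invariant function that is not constant on $L$, and define
\[
\ell'(x,\sigma(x,t))=\int_0^te^{u(\Phi^s(x))}\,ds\Big/\int_0^1e^{u(\Phi^s(x))}\,ds.
\]
The denominator is constant on each leaf, so $\ell'$ is a clock, and it differs from $\ell$ on $L$.
\end{proof}

Every flow on a locally compact separable metrizable space defines a foliation of the complement of its set of stationary points. The next corollary therefore covers all orbit structures of flows on such spaces.

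\begin{corollary}\label{C: singular}
Let $\folF$ be a foliation of an open subset $X$ of a locally compact separable metrizable space $Y$, and let $f$ be a homeomorphism of $Y$ that fixes each point of $Y\setminus X$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is the time one map of a flow on $Y$ that is stationary on $Y\setminus X$ and restricts to an $\folF$-flow on $X$;
\item[(ii)] $f|_X$ is an $\folF$-homeomorphism with the three point matching property, and it has a shift function $\tau$ such that the image of the arc $(x,\tau(x))$ shrinks to $z$ whenever $x$ tends to a point $z$ of $Y\setminus X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given (i), take $\tau=\sigma(\cdot,1)$. Given (ii), choose an $\folF$-flow with $\sigma(\cdot,1)=\tau$, and extend it by the identity. For $|t|\leq m$, the point $\Phi^t(x)$ lies on a full arc that starts at one of the points $f^j(x)$, $|j|\leq m$. As $x\to z\in Y\setminus X$, these arcs all shrink to $z$. Hence the extension is continuous.
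\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The relation $\sim_f$}\label{S: matching}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $\folF$ is a foliation of the plane and $f$ is an $\folF$-homeomorphism. Let $N$ be the union of the nonseparated leaves, and let $\Sigma$ be its closure. Then $\Sigma$ is a union of leaves, and each arc in $\Sigma$ is a limit of arcs in $N$. We shall use the doubling property to construct a clock on $\Sigma$.

We use the following classical facts \cite{HaRe1957,Ka1940}. Each leaf is a properly embedded line, and so has two sides. A transversal meets a leaf at most once, and passes there from one side to the other. By invariance of domain, if $\gamma$ is an open transversal, then $(s,u)\mapsto\phi^s(\gamma(u))$ is a homeomorphism onto an open union of leaves, which we call the \emph{band} of $\gamma$. Band coordinates show that arcs $[x_k,y_k]$ converge to an arc $[x,y]$ if and only if $x_k\to x$ and $y_k\to y$. In particular, continuity of the functions $\tau$ and $\sigma$ in our definitions is automatic in the plane.

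The relation $\sim_f$ is symmetric and closed, and $I\sim_fK$ implies $f(I)\sim_fK$. We record three more elementary properties.

\begin{lemma}\label{L: basic}
Suppose that $[x,z]\sim_f[a,c]$.
\begin{enumerate}
\item[(i)] The leaves of $x$ and $a$ form a nonseparated pair.
\item[(ii)] If $c<f^m(a)$, then $z\leq f^m(x)$.
\item[(iii)] For each $b$ in $[a,c]$ there is a point $y$ in $[x,z]$ with $[x,y]\sim_f[a,b]$ and $[y,z]\sim_f[b,c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose arcs $[a_k,c_k]\to[a,c]$ with $f^{n_k}([a_k,c_k])\to[x,z]$ and $|n_k|\to\infty$. For (i) we need only show that the two leaves are distinct. If they were equal, then band coordinates would show that the numbers $F_{a_k}^{n_k}(0)$ are bounded. This is impossible, since $F_{a_k}^n(0)$ increases with $n$ and converges to $F_a^n(0)$ for each fixed $n$. For (ii), observe that $c_k<f^m(a_k)$ for large $k$, apply $f^{n_k}$, and take limits. For (iii), choose points $b_k$ in $[a_k,c_k]$ that converge to $b$, and let $y$ be a limit point of $(f^{n_k}(b_k))$.
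\end{proof}

For the Reeb foliation, the first assertion of the next lemma is proved in \cite[Section~3]{LORS}.

\begin{lemma}\label{L: sequences}
Let $L$ and $L'$ be a nonseparated pair, and let $x\in L$. For each point $a$ of $L'$ there are points $a_k\to a$ and integers $n_k$ such that $|n_k|\to\infty$ and $f^{n_k}(a_k)\to x$. Each arc of $L'$ is matched with an arc that starts at $x$, and with an arc that ends at $x$.
\end{lemma}

\begin{proof}
Choose open transversals $\gamma$ and $\gamma'$ with $\gamma(0)=x$ and $\gamma'(0)=a$. Let $U$ be the set of parameters $u$ such that $\gamma'(u)$ lies in the band of $\gamma$. On $U$ we have
\[
\phi^{T(u)}(\gamma'(u))=\gamma(p(u)),
\]
where $T$ and $p$ are continuous and $p$ is injective. If $u$ lies between two elements $u_1$ and $u_2$ of $U$, then the leaf of $\gamma'(u)$ separates the leaves of $\gamma'(u_1)$ and $\gamma'(u_2)$, so it meets $\gamma$. Hence $U$ is an interval and $p$ is monotonic. As $L$ and $L'$ are nonseparated, there is a sequence in $U$ along which both $u$ and $p(u)$ tend to $0$. As $L\neq L'$, it follows that $0\notin U$. So $0$ is an end point of $U$, and $p(u)\to0$ as $u\to0$. Again because $L\neq L'$, the function $T$ has no finite limit point as $u\to0$.

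Suppose that $T(u)\to+\infty$; the other case is the same, with negative powers of $f$. Given $\delta$ in $U$, for all large $n$ the continuous function $F^n_{\gamma'(u)}(0)-T(u)$ is positive at $u=\delta$. It is negative near $u=0$, so it vanishes at some $u$ between $0$ and $\delta$, and there $f^n(\gamma'(u))=\gamma(p(u))$. Letting $\delta\to0$ gives the first assertion.

Now let $[a,b]$ be an arc of $L'$. Choose arcs $[a_k,b_k]\to[a,b]$, with $a_k$ as above, and an integer $m$ with $b<f^m(a)$. For large $k$, the point $f^{n_k}(b_k)$ lies between $f^{n_k}(a_k)$ and $f^m(f^{n_k}(a_k))$. So a subsequence of the arcs $f^{n_k}([a_k,b_k])$ converges to an arc that starts at $x$. To obtain an arc that ends at $x$, apply the first assertion to $b$ instead of $a$.
\end{proof}

For the rest of this section, $f$ has the doubling property. Let $L$ and $L'$ be a nonseparated pair, let $K$ be an arc of $L'$, and let $x\in L$. There is exactly one point $y$ with $[x,y]\sim_fK$. Indeed, by Lemma~\ref{L: sequences} such a point exists, and there is also an arc $[v,x]\sim_fK$. Every choice of $y$ makes $(v,x,y)$ balanced, so there is only one choice. We denote it by $\alpha_K(x)$. The leaf $L$ on which $\alpha_K$ acts will always be clear from the context.

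\begin{lemma}\label{L: alpha}
The point $\alpha_K(x)$ depends continuously on the arc $K$ of $L'$ and the point $x$ of $L$. Each map $\alpha_K$ is an increasing homeomorphism of $L$ that commutes with $f$, and it has no fixed points if $K$ is nondegenerate. For $a\leq b\leq c$ in $L'$ and $m\geq0$,
\begin{equation}\label{E: alpha}
\alpha_{[b,c]}\,\alpha_{[a,b]}=\alpha_{[a,c]},\qquad \alpha_{[a,f^m(a)]}=f^m.
\end{equation}
\end{lemma}

\begin{proof}
The map $(K,x)\mapsto\alpha_K(x)$ has a closed graph, and it is locally bounded by Lemma~\ref{L: basic}(ii), so it is continuous. Each $\alpha_K$ commutes with $f$ because $I\sim_fK$ implies $f(I)\sim_fK$. The two equations follow from Lemma~\ref{L: basic}(iii) and the first assertion of Lemma~\ref{L: sequences}. If $K=[a,b]$ and $b<f^m(a)$, then $\alpha_{[b,f^m(a)]}\alpha_K=f^m$, so $\alpha_K$ is injective. Since $x\leq\alpha_K(x)\leq f^m(x)$, it is increasing and onto. Finally, if $\alpha_K(x)=x$, then $[x,x]$ is matched with both $[a,b]$ and $[a,a]$. The uniqueness proved above, with $L$ and $L'$ exchanged, gives $a=b$.
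\end{proof}

Choose a coordinate on $L$ in which $f$ is the unit translation. Then $\alpha_K$ is a lift of a circle homeomorphism, and we denote its translation number by $\rho(\alpha_K)$. It is positive when $K$ is nondegenerate. For integers $p$, $q$, and $n\geq1$,
\begin{equation}\label{E: rho}
f^p(x)\leq\alpha_K^n(x)\leq f^q(x)\quad\Longrightarrow\quad p/n\leq\rho(\alpha_K)\leq q/n.
\end{equation}

The next lemma lets us compare the maps $\alpha_K$ that belong to different nonseparated pairs.

\begin{lemma}\label{L: successor}
For each arc $I=[x,y]$ in $\Sigma$ there is a unique arc $S(I)=[y,z]$ such that $(x,y,z)$ is equally spaced. The map $S$ is continuous. If $I\sim_fK$, then $S(I)\sim_fK$.
\end{lemma}

\begin{proof}
Uniqueness is the doubling property. If $I$ lies in $N$, then it is matched with some arc, by Lemma~\ref{L: sequences}. For any such arc $K$, the point $z=\alpha_K(y)$ makes $(x,y,z)$ balanced, which proves the last assertion. Since $y=\alpha_K(x)$, and $\alpha_K$ is increasing and commutes with $f$, we also have
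\[
y<f^m(x)\quad\Longrightarrow\quad z\leq f^m(y).
\]
Any arc in $\Sigma$ is a limit of arcs in $N$, and this bound lets us pass to a convergent subsequence of the corresponding triples. So $S$ is defined on all arcs in $\Sigma$, and satisfies the same bound there. It is thus locally bounded, and its graph is closed, so it is continuous.
\end{proof}

\begin{proposition}\label{P: clock}
There is a continuous additive function $\ell$ on the arcs in $\Sigma$ that is positive on nondegenerate arcs, equals $1$ on full arcs, and takes equal values on matched arcs.
\end{proposition}

\begin{proof}
Given an arc $I$ in $\Sigma$, write $S^n(I)=[x_n,x_{n+1}]$ for $n\geq0$, and let $p_n(I)$ be the integer $p$ with $f^p(x_0)\leq x_n<f^{p+1}(x_0)$. If $I$ lies in $N$ and $I\sim_fK$, then $x_n=\alpha_K^n(x_0)$, by Lemma~\ref{L: successor}. For such arcs we define
\[
\ell(I)=\lim_{n\to\infty}p_n(I)/n=\rho(\alpha_K).
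\]
This does not depend on $K$. It is positive if $I$ is nondegenerate, and it equals $1$ if $I$ is full. By \eqref{E: rho}, $|\ell(I)-p_n(I)/n|\leq1/n$.

Fix $n\geq 1$. Since $S$ is continuous, each arc $I$ in $\Sigma$ has a neighbourhood, among the arcs in $\Sigma$, on which $p_n$ differs from $p_n(I)$ by at most $1$. On the arcs of $N$ in this neighbourhood, $\ell$ varies by at most $4/n$. Therefore $\ell$ extends to a continuous nonnegative function on all arcs in $\Sigma$, and the extension equals $1$ on full arcs.

Suppose again that $I\sim_fK$, and write $S^j(K)=[a_j,a_{j+1}]$. Applying Lemma~\ref{L: successor} repeatedly on each side, we find that $S^i(I)\sim_fS^j(K)$ for all $i,j\geq0$. It follows from \eqref{E: alpha} that
\begin{equation}\label{E: grid}
[x_i,x_{i+m}]\sim_f[a_0,a_m]\qquad\text{for all } i,m\geq0.
\end{equation}
With $i=0$, Lemma~\ref{L: basic}(ii) gives $|p_m(I)-p_m(K)|\leq1$. Hence $\ell(I)=\ell(K)$.

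By \eqref{E: grid}, the forward orbit of $x_0$ under $\alpha_{[a_0,a_m]}$ is $x_0,x_m,x_{2m},\ldots$, and so
\[
\ell([x_i,x_{i+m}])=\rho(\alpha_{[a_0,a_m]})=m\,\ell(I).
\]
Thus $\ell$ is additive on arcs whose end points belong to the sequence $(x_n)$. Now let $x\leq y\leq z$ be points of a leaf $L$ that forms a nonseparated pair with $L'$. Take $I=[x,\alpha_K(x)]$, where $K$ is a nondegenerate arc of $L'$. The sequence $(x_n)$ starts at $x$ and increases without bound. As $K$ shrinks to a point, $\alpha_K$ converges locally uniformly to the identity, so $y$ and $z$ are approximated arbitrarily well by terms of the sequence. By continuity, $\ell([x,z])=\ell([x,y])+\ell([y,z])$. So $\ell$ is additive on $N$, and hence on $\Sigma$.

It remains to prove positivity on $\Sigma$. Observe first that a triple $x\leq y\leq z$ in $N$ with $\ell([x,y])=\ell([y,z])$ is balanced. Indeed, $S([x,y])$ starts at $y$ and has this same value of $\ell$, so it equals $[y,z]$, by additivity and positivity on $N$.

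Suppose that $\ell([y,z])=0$ for some points $y<z$ on a leaf in $\Sigma$. Since $\ell([f^{-1}(z),z])=1$, we may take $y$ to be the least point of the leaf with $\ell([y,z])=0$. Choose arcs $[y_k,z_k]$ in $N$ that converge to $[y,z]$. For large $k$ there is a point $v_k$ in $[f^{-1}(y_k),y_k]$ with $\ell([v_k,y_k])=\ell([y_k,z_k])$. Any limit point $v$ of $(v_k)$ satisfies $v\leq y$ and $\ell([v,z])=0$, so $v=y$. The triples $(v_k,y_k,z_k)$ and $(y_k,y_k,y_k)$ are balanced. Hence $(y,y,z)$ and $(y,y,y)$ are both equally spaced, contrary to the doubling property.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T: plane}}\label{S: planeProof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Necessity of the doubling property was shown in the introduction. For the converse we do not need to extend the clock from $\Sigma$ by hand, because Theorem~\ref{T: general} is available.

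\begin{proof}[Proof of Theorem~\ref{T: plane}]
Suppose that $f$ has the doubling property, and let $\ell$ be as in Proposition~\ref{P: clock}. It is $f$-invariant, because it is additive and equals $1$ on full arcs. Let $E$ be the set of pairs of arcs $(I,J)$ such that either
\begin{itemize}
\item $J=f^n(I)$ for some integer $n$, or
\item $I$ and $J$ both lie in $\Sigma$, and $\ell(I)=\ell(J)$.
\end{itemize}
This is an equivalence relation. The pairs of the second kind form a closed set. A limit of pairs of the first kind is either of the first kind or a matched pair, and a matched pair is of the second kind, by Lemma~\ref{L: basic}(i) and Proposition~\ref{P: clock}. So $E$ is closed, and it contains $\equiv_f$.

Two $E$-related arcs with the same initial point are equal. For pairs of the first kind this is because $f$ has no periodic points, and for pairs of the second kind it is because $\ell$ is additive and positive. Thus $f$ has the three point matching property, and it is $\folF$-flowable by Theorem~\ref{T: general}.

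In the plane the shift function of $f$ is unique. So, by Theorem~\ref{T: general}, the flows agree on a leaf $L$ precisely when every continuous $f$-invariant function $u$ is constant on $L$. By Lemma~\ref{L: sequences}, such a function is constant on each nonseparated leaf. The equations $u\circ\phi^t=u$ therefore hold on $N$, and by continuity on $\Sigma$. Hence $u$ is constant on each leaf in $\Sigma$. If $L$ does not lie in $\Sigma$, choose two points of $L$ in different orbits of $f$. The degenerate arcs at these points are not $E$-related. Lemma~\ref{L: separation} provides a continuous $f$-invariant function on $\arcs$ that separates them, and its restriction to the degenerate arcs is not constant on $L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessity of the higher order conditions}\label{S: examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

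In this section we prove Theorem~\ref{T: order}. In the plane, matched arcs are $R_0$-related, so the two halves of an equally spaced triple are $R_1$-related. If $(x,y,z)$ and $(x,y,z')$ are equally spaced, then $[y,z]$ and $[y,z']$ are therefore $R_2$-related. So the three point matching property to order $2$ implies the doubling property, and hence $\folF$-flowability.

The rest of the theorem requires two examples. Both use the diffeomorphism
\[
\kappa(s)=s+\tfrac1{10}\sin^2(\pi s)
\]
of $\R$, which commutes with the unit translation, fixes each integer, and maps $1/2$ to $3/5$.

For the first example, let $\Omega$ be the complement in $\R^2$ of the ray $\{0\}\times\hi{0}{\infty}$ and the rays $\{n\}\times\hi{1/n}{\infty}$, $n\geq1$. This is a contractible open set, so it is homeomorphic to the plane. Let $\folF$ be its foliation by horizontal intervals, oriented to the right. The nonseparated pairs are
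\[
L=\oi{0}{\infty}\times\{0\},\qquad L'=\oi{-\infty}{0}\times\{0\},
\]
and, for $n\geq1$,
\[
L_n=\oi{0}{n}\times\{1/n\},\qquad L_n'=\oi{n}{n+1}\times\{1/n\}.
\]
The leaves $L_n$ accumulate on $L$ and nowhere else, and the leaves $L_n'$ do not accumulate. We use band coordinates $\langle s,y\rangle=\phi^s(1/2,y)$.

Choose disjoint compact intervals $V_n$ in $\oi{0}{\infty}$, with $1/n$ in the interior of $V_n$. Choose continuous functions $b_n:V_n\to[0,1]$ that equal $1$ at $1/n$ and vanish at the end points. Define a bijection $\psi$ of $\Omega$ by
\[
\psi\langle s,y\rangle=\bigl\langle s+\tfrac1{10}b_n(y)\sin^2(\pi s),\,y\bigr\rangle\qquad\text{for } |s|\leq n,\ y\in V_n,
\]
and let $\psi$ be the identity outside these compact rectangles. It preserves each leaf and its order. The rectangles accumulate only on $L$, so $\psi$ restricts to a homeomorphism of $\Omega\setminus L$. Let $f=\psi\phi^1\psi^{-1}$. The formula for $\psi$ commutes with $s\mapsto s+1$, so $f=\phi^1$ near each point of $L$. Hence $f$ is a continuous bijection of $\Omega$, and it is an $\folF$-homeomorphism.

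On $\Omega\setminus L$, the map $f$ is the time one map of the flow $(\psi\phi^t\psi^{-1})$, whose clock we denote by $\ell'$. On the set $\{y\leq0\}$, which contains every leaf that passes close to both $L$ and $L'$, it is the time one map of $(\phi^t)$, whose clock is $\ell(x,t)=t$. In particular, the four and eight point matching properties of \cite{LORS} hold for each nonseparated pair. Matched arcs in $L\cup L'$ have the same value of $\ell$, and matched arcs in $L_n\cup L_n'$ have the same value of $\ell'$. For $-n\leq s\leq t\leq n$,
\begin{equation}\label{E: example}
\ell'\bigl([\langle s,1/n\rangle,\langle t,1/n\rangle]\bigr)=\kappa^{-1}(t)-\kappa^{-1}(s).
\end{equation}
By Lemma~\ref{L: sequences}, every arc in a nonseparated leaf is the first half of a balanced triple. It follows that the points with $s=0,3/5,6/5$ form a balanced triple on $L$, and that the points with $s=0,3/5,1$ form a balanced triple on each $L_n$. Letting $n\to\infty$, we see that the doubling property fails. So $f$ is not $\folF$-flowable.

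To check the three point matching property to order $1$, let $I$ and $J$ be $R_1$-related arcs with the same initial point. Then $(I,J)$ is a limit of pairs from the equivalence relation generated by $R_0$. Each such pair lies in one $f$-orbit, or lies in $L\cup L'$ and has equal values of $\ell$, or lies in some $L_n\cup L_n'$ and has equal values of $\ell'$. We may assume that all the pairs are of the same kind. In the first case $I$ and $J$ lie in one $f$-orbit, since by Lemma~\ref{L: basic}(i) they are not matched, and so $I=J$. In the second case, and in the third with $n$ constant, $I$ and $J$ have the same value of $\ell$ or of $\ell'$, so $I=J$. In the third case with $n\to\infty$, the arcs $I$ and $J$ lie in $L$. By \eqref{E: example}, the function $\kappa^{-1}(s)$ has the same increment along each of them, and again $I=J$. This proves Theorem~\ref{T: order}(i).

For the second example, fix a countable ordinal $\xi$. We write $C^{(\eta)}$ for the Cantor--Bendixson derivative of order $\eta$ of a compact set $C$. Every interval contains a countable compact set whose derivative of order $\xi$ is not empty. By placing such sets in intervals that converge to $-1$ and to $1$, we obtain a countable compact set $C$ in $[-1,1]$ such that $C^{(\xi)}$ accumulates at both $-1$ and $1$.

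Let $v\geq0$ be a smooth function on $\R$ with zero set $C\cup\{|y|\geq1\}$, and let $g$ be the time one map of the vector field $v(y)\partial_y$. On the annulus $X=(\R/\Z)\times\R$, let $(\phi^t)$ be the flow of $\partial_\theta+v(y)\partial_y$, and let $\folF$ be its foliation. Let $a(y)=\exp(-1/(|y|-1))$ for $|y|>1$, and $a(y)=0$ otherwise. Define
\[
f(\theta,y)=
\begin{cases}
\bigl(\theta+a(y),\,g(y)\bigr) & \text{if } y\leq1,\\
\bigl(\kappa^{-1}(\kappa(\theta)+a(y)),\,g(y)\bigr) & \text{if } y\geq-1.
\end{cases}
\]
Both formulae give $\phi^1$ when $|y|\leq1$. So $f$ is a smooth diffeomorphism. It is an $\folF$-homeomorphism, with shift function $1+a(y)$ for $y\leq1$, and $1+\kappa^{-1}(\kappa(\theta)+a(y))-\theta$ for $y\geq-1$.

Suppose that $f$ is $\folF$-flowable, and let $\ell$ be the clock of the flow. Fix $\theta$ and $t$, and let $\lambda(y)=\ell((\theta,y),t)$. This function is continuous, and $\lambda\circ g=\lambda$ on $[-1,1]$ because $\ell$ is $f$-invariant. Every forward orbit of $g$ in $[-1,1]$ converges to a point of $C$. So the interval $\lambda([-1,1])$ equals the countable set $\lambda(C)$, and $\lambda$ is constant on $[-1,1]$. Therefore $\ell$ defines the same measure on the two circles $y=-1$ and $y=1$. If $y<-1$ and $a(y)$ is irrational, then the measure on the circle at height $y$ is invariant under an irrational rotation, so it is a multiple of $d\theta$. By continuity the same is true at $y=-1$. In the same way, the measure at $y=1$ is a multiple of $\kappa'(\theta)\,d\theta$. This is a contradiction, since $\kappa'$ is not constant.

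Finally we check the three point matching property to order $\xi$. Let $y(I)$ be the height of the initial point of an arc $I$. Let $Q_\eta$ be the set of pairs $(I,J)$ such that no point of $C^{(\eta)}$ lies strictly between $y(I)$ and $y(J)$. These sets are closed and symmetric, and they increase with $\eta$. We claim that $R_\eta\subset Q_\eta$. For $\eta=0$ this holds because $g$ is increasing and fixes each point of $C$. Suppose that $\eta>0$, and that the claim holds for smaller ordinals. Any pair $(I,J)$ in the equivalence relation generated by the earlier relations is joined by a finite chain with steps in $Q_\zeta$, for some $\zeta<\eta$. So only finitely many points of $C^{(\zeta)}$ lie strictly between $y(I)$ and $y(J)$, and no point of $C^{(\eta)}$ does. Taking closures proves the claim.

Since $C^{(\xi)}$ accumulates at $1$ from below, no relation $R_\eta$ with $\eta\leq\xi$ links an arc in the open set $\arcs_-=\{I:y(I)<1\}$ with an arc outside it. The function $\ell_-((\theta,y),t)=t$ is continuous and $f$-invariant on $\arcs_-$. By induction on $\eta\leq\xi$, it takes equal values on $R_\eta$-related arcs in $\arcs_-$: chains that start in $\arcs_-$ stay there, and pairs that converge to a pair in $\arcs_-$ eventually lie there. The same argument applies to the set $\arcs_+=\{I:y(I)>-1\}$ and the function $\ell_+((\theta,y),t)=\kappa(\theta+t)-\kappa(\theta)$. Two arcs with the same initial point lie together in $\arcs_-$ or in $\arcs_+$, and both $\ell_-$ and $\ell_+$ are strictly increasing in $t$. So if the two arcs are $R_\xi$-related, then they are equal. This proves Theorem~\ref{T: order}(ii).

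\end{document}
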